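\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BS}{\mathbb S}
\newcommand{\sC}{\mathcal C}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Big automorphism groups beyond quadrics]{Fano manifolds of Picard number one with big automorphism groups: beyond quadrics}
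\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional Fano manifold of Picard number one whose variety of minimal rational tangents (VMRT) at a general point is non-degenerate, possibly singular or reducible. We prove that $\dim\aut(X)\geq n^2/4+n+2$ exactly when $X$ is a projective space, a quadric, a Grassmannian of lines, or one of four further varieties. Outside projective spaces and quadrics this gives the sharp bound $n^2/4+2n+3$, attained only by Grassmannians of lines. For reductive groups of automorphisms, the sharp bound holds with no assumption on the VMRT.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano manifold of Picard number one and dimension $n\geq2$. We are interested in the size of the Lie algebra $\aut(X)=H^0(X,T_X)$. Hwang and Mok conjectured that its dimension is at most $n^2+2n$, with equality only for $\BP^n$ (\cite{HM2}, Conjecture 2). They proved this when the VMRT at a general point (cf.\ Definition \ref{d.VMRT}) is smooth, irreducible, non-degenerate and linearly normal. Fu, Ou and Xie then obtained the following.

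\begin{theorem}[\cite{FOX}, Theorem 1.2]\label{t.FOX}
Suppose that the VMRT at a general point of $X$ is smooth, irreducible and non-degenerate. If $\dim\aut(X)>n(n+1)/2$, then $X$ is $\BP^n$, $\Q^n$ or $\Gr(2,5)$. If $\dim\aut(X)=n(n+1)/2$, then $X$ is $\Lag(6)$ or a general hyperplane section of $\Gr(2,5)$.
\end{theorem}

In this paper we remove the assumptions of smoothness and irreducibility, and we halve the leading term of the threshold.

\begin{theorem}\label{t.main}
Let $X$ be a Fano manifold of Picard number one and dimension $n\geq 2$ whose VMRT at a general point is non-degenerate. Then
$$\dim\aut(X)\geq \frac{n^2}{4}+n+2$$
if and only if $X$ is isomorphic to one of the following:
\begin{itemize}
\item[(a)] $\BP^n$, $\Q^n$, or a Grassmannian of lines $\Gr(2,\frac n2+2)$;
\item[(b)] $\Gr(3,6)$, the Lagrangian Grassmannian $\Lag(6)$, the spinor tenfold $\BS_5$, or a general hyperplane section of $\Gr(2,5)$.
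\end{itemize}
\end{theorem}

For the varieties in (b), the pairs $(n,\dim\aut(X))$ are $(9,35)$, $(6,21)$, $(10,45)$ and $(5,15)$.

\begin{remark}
For $n\geq4$ we have $n(n+1)/2\geq n^2/4+n+2$. For $n=3$ one knows that $\dim\aut(X)\leq3$ unless $X$ is $\BP^3$ or $\Q^3$ (\cite{KPS}). Hence Theorem \ref{t.FOX} holds for every non-degenerate VMRT.
\end{remark}

On the way we prove the following sharp bound. For reductive groups it requires nothing of the VMRT.

\begin{theorem}\label{t.sharp}
Let $X$ be an $n$-dimensional Fano manifold of Picard number one, other than $\BP^n$ and $\Q^n$, and let $G\subset\Aut(X)$ be a closed subgroup. Assume that the VMRT at a general point is non-degenerate, or that $G$ is reductive. Then
$$\dim G\leq\frac{n^2}{4}+2n+3,$$
with equality if and only if $X\simeq\Gr(2,\frac n2+2)$ and $G\supset\Aut^0(X)$.
\end{theorem}

By Matsushima's theorem, this covers all K\"ahler--Einstein Fano manifolds of Picard number one. It may be compared with the recent result of Ghirlanda and Hausen \cite{GH} that the rank of $\Aut(X)$ is at most $n/2+1$ for $X\neq\BP^n$, with equality for even-dimensional quadrics and Grassmannians of lines.

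\begin{remark}
The hypotheses cannot be dropped altogether. By Pasquier's computation \cite{P}, the horospherical manifold $(B_m,\omega_{m-1},\omega_m)$ has Picard number one, dimension $n=m(m+3)/2$, and automorphism group of dimension $2^m+m(2m+1)+1$. This exceeds even $n^2+2n$ for $m\geq14$. We do not determine the largest value of $\dim\aut(X)$ below the threshold of Theorem \ref{t.main}.
\end{remark}

The projective input is the following result. For varieties with smooth normalization it improves Theorem 1.4 of \cite{FOX}, whose bound is about $n^2/2$ in small codimension.

\begin{theorem}\label{t.emb}
Let $\dim V=n$, and let $C\subset\BP V$ be an irreducible non-degenerate variety of dimension $p$ and degree at least $3$, whose normalization is smooth. Then
\begin{itemize}
\item[(a)] $\dim\aut(\hat C)\leq(p-1)(n-p+1)+4$.
\item[(b)] If $C$ is the Segre variety $\BP^1\times\BP^{p-1}$, then $\dim\aut(\hat C)=n^2/4+3$. Otherwise $\dim\aut(\hat C)\leq n^2/4+2$, and the inequality is strict if the normalization map is injective.
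\end{itemize}
\end{theorem}

As in \cite{HM2} and \cite{FOX}, we filter $\aut(X)$ by the order of vanishing at a general point. Theorem \ref{t.emb} controls the linear terms, because a VMRT has smooth normalization. For reducible VMRT we also use the monodromy of the components. The results of \cite{HM2} on higher order terms require a smooth VMRT, and we replace them by an argument with minimal rational curves on $X$. When quadratic terms occur, the $\C^*$-action found in \cite{HM2} is still available. We use it to show that, above our threshold, the VMRT is smooth and linearly normal. The classification of \cite{FH1,FH2} and the recognition theorems of \cite{M,HL} then identify $X$.

\bigskip
{\em Convention:} For $C\subset\BP V$, we write $\hat C\subset V$ for the affine cone and $\hat T_\alpha$ for its tangent space at a smooth point $\alpha$. The Lie algebra of the stabilizer of $\hat C$ in ${\rm GL}(V)$ is $\aut(\hat C)$. A possibly reducible $C$ is non-degenerate if $\hat C$ spans $V$. We use freely that a proper subalgebra of $\fsl_k$ has codimension at least $k-1$.

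\section{Automorphisms of embedded varieties}

Let $C\subset\BP V$ be as in Theorem \ref{t.emb}, of degree $d\geq3$. Let $\tau:K\to C$ be the normalization and $L=\tau^*\sO(1)$. Fix a general subspace $\Lambda\subset V$ of codimension $p-1$. By Bertini's theorem, the scheme $Y=\tau^{-1}(\BP\Lambda)$ is a smooth connected curve. It maps birationally onto $C\cap\BP\Lambda$, which has degree $d$ and spans $\BP\Lambda$. We will deduce Theorem \ref{t.emb} from the following.

\begin{proposition}\label{p.key}
If $A\in\aut(\hat C)$ vanishes on $\Lambda$, then $A=0$. In particular, $C$ is not a cone.
\end{proposition}

For vector fields vanishing on an ample divisor, or on a complete intersection curve in a threefold, see \cite{W} and \cite{E}. The proposition is trivial for $p=1$, so we assume $p\geq2$ in its proof.

\begin{lemma}\label{l.cone}
If a nonzero $A\in\aut(\hat C)$ vanishes on $\Lambda$, then $C$ contains the cone over $\tau(Y)$ with some vertex $[v]\notin\BP\Lambda$.
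\end{lemma}

\begin{proof}
The projection $\hat C\to V/\Lambda$ is a submersion at a general point $y\in\hat C\cap\Lambda$. So for each $u\in V$ there is an arc $y(s)+su$ in $\hat C$, with $y(s)\in\Lambda$ and $y(0)=y$. Then $y(s)+s\exp(tA)u\in\hat C$ for all $t$.

If $Au=au$ with $a\neq0$ and $u\neq 0$, put $v=u$, $s=ce^{-at}$, and let $e^{at}\to\infty$. If $A$ is nilpotent, choose $u$ and $m\geq1$ with $v=A^mu\neq0$ and $Av=0$, put $s=c\,m!/t^m$, and let $t\to\infty$. In both cases we get $y+cv\in\hat C$ for all $c\in\C$. Finally $v\notin\Lambda$, since $\tau(Y)$ is not a line.
\end{proof}

\begin{lemma}\label{l.ci}
If $C$ contains such a cone, then $R=\bigoplus_kH^0(K,L^k)$ is a graded complete intersection.
\end{lemma}

\begin{proof}
Choose equations $f_1,\dots,f_{p-1}$ of $\Lambda$ such that the first $p-2$ define $\Lambda+\C v$. Let $K_j\subset K$ be the zero scheme of $f_1,\dots,f_{p-j}$. For $j\geq2$, every component of $K_j$ meets $Y=K_1$, along which $K_j$ is smooth. Hence $K_j$ is an irreducible local complete intersection of dimension $j$. The singular locus of $K_2$ misses the ample divisor $Y$, so it is finite, and $K_2$ is normal.

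Thus $K_2$ is the normalization of the cone, that is, $K_2={\rm Proj}\,R_Y[t]$ with $R_Y=\bigoplus_kH^0(Y,L^k)$ and $L|_{K_2}=\sO(1)$. Looking at the vertex, we see that $R_Y$ is a complete intersection. As $R_Y[t]$ is Cohen--Macaulay, $H^1(K_2,L^k)=0$ for all $k$.

If $H^1(K_{j-1},L^k)=0$ for all $k$, then all the maps $H^1(K_j,L^{k-1})\to H^1(K_j,L^k)$ are surjective. These groups vanish for $k\ll0$, hence for all $k$. By induction, $f_1,\dots,f_{p-1}$ is a regular sequence in $R$ with quotient $R_Y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key}]
Suppose that $A\neq0$. Then $A$ is not a scalar, so it induces a nonzero vector field on $K$. We exclude this by the usual argument for complete intersections.

By the two lemmas, $R=\C[x_1,\dots,x_N]/(F_1,\dots,F_r)$, with variables of positive integral weights and a homogeneous regular sequence $F_i$. Let $\hat K$ be the complement of the vertex in ${\rm Spec}\,R$. It is the $\C^*$-bundle of $L^{-1}$, so it is smooth, and $H^i(\hat K,\sO)=0$ for $0<i<p$. By adjunction, $\omega_K=L^{-m}$ for an integer $m$. From $2g(Y)-2=(p-1-m)d$ and $d\geq3$ we get $m\leq p-1$.

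A section of $T_K=\Omega_K^{p-1}\otimes L^m$ is a $(p-1)$-form $\omega$ of weight $m$ on $\hat K$ whose contraction with the Euler field is zero. The conormal sequence
$$0\to\sO^r\to\sO^N\to\Omega_{\hat K}\to0$$
gives a free resolution of $\Omega^{p-1}_{\hat K}$ of length $p-1$. By the vanishing above, $\omega$ is the restriction of a polynomial $(p-1)$-form of weight $m$. If $\omega\neq0$, then $m=p-1$ and this form has constant coefficients, so $d\omega=0$. Cartan's formula now gives $m\omega=0$, a contradiction.

If $C$ were a cone with vertex $[v]$, then $f_1\otimes v$ would be a nonzero element of $\aut(\hat C)$ vanishing on $\Lambda$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.emb}]
By Proposition \ref{p.key}, the kernel of $\aut(\hat C)\to\Hom(\Lambda,V/\Lambda)$ embeds in $\aut(\widehat{\tau(Y)})$. Let $\varepsilon\leq4$ be the dimension of the latter. Then
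$$\dim\aut(\hat C)\leq(p-1)(n-p+1)+\varepsilon=\frac{n^2}4-\Big(\frac n2-p+1\Big)^2+\varepsilon,$$
which proves (a).

If $\varepsilon\geq3$, then $\tau(Y)$ is an orbit closure of the additive group, hence a rational normal curve. So $C$ has minimal degree. Such varieties are normal, so $C$ is smooth, and it is a scroll or the Veronese surface (\cite{EH}). Therefore $n\geq2p$, with equality only for $\BP^1\times\BP^{p-1}$, where $\dim\aut(\hat C)=p^2+3$. For $n>2p$ the bound is at most $n^2/4+7/4$.

If $\varepsilon\leq2$, the bound is at most $n^2/4+2$. Equality requires that $p-1=n/2$ and that $Y$ be rational. Then $p\geq4$ and $(K,L)$ has sectional genus zero, so it is a scroll over $\BP^1$ (\cite{F}). The images of two fibres are subspaces $\BP^{n/2}\subset\BP^{n-1}$. They meet, so $\tau$ is not injective.
\end{proof}

\section{Minimal rational curves}

\begin{definition}\label{d.VMRT}
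A {\em minimal rational component} of a projective manifold $X$ is an irreducible component $\sK$ of the space of rational curves whose members through a general point $x$ form a non-empty proper family. The tangent directions of these members at $x$ form the {\em variety of minimal rational tangents} $\sC_x\subset\BP T_xX$.
\end{definition}

From now on $X$ is Fano of Picard number one and dimension $n\geq 2$, and $\sK$ is fixed. Let $K_x$ be the space of members with a marked point over $x$, and let $\ell_k$ be the curve given by $k\in K_x$. Bundles on a member are always pulled back to its normalization. We recall some facts valid for $x$ in a dense open set $X^\circ$; see \cite{H1} for a general account.

\begin{itemize}
\item[(F1)] All members through $x$ are free. The $K_x$ form a smooth projective family over $X^\circ$, of relative dimension $p$, with irreducible total space.

\item[(F2)] The tangent map $\tau:K_x\to\sC_x$ is a finite morphism (\cite{Ke}) and is birational (\cite{HM1}). This holds at a general point of any uniruled projective manifold. We put $L=\tau^*\sO(1)$, and we identify a general $\alpha\in\hat\sC_x$ with the point of $K_x$ over it.

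\item[(F3)] The universal $\BP^1$-bundle $\pi:U_x\to K_x$ has a section $\sigma$ with normal bundle $L^{-1}$. The evaluation map $\mu_x:U_x\to X$ contracts $\sigma$ to $x$, and $\mu_x^*c_1(X)=(p+2)(\sigma+\pi^*L)$.

\item[(F4)] For general $\alpha$, the curve $\ell_\alpha$ is {\em standard}: $T_X|_{\ell_\alpha}=P\oplus\sO^{n-1-p}$ with $P=\sO(2)\oplus\sO(1)^p$. Moreover $P_x=\hat T_\alpha$. Along a standard fibre and away from $\sigma$, the map $\mu_x$ is an immersion whose differential has image $P$.
\end{itemize}

By (F1) and (F2), for general $x$ all components of $\sC_x$ have the same degree, and their spans have the same dimension.

\begin{theorem}[\cite{CMSB}, \cite{M}, \cite{HL}]\label{t.rec}
Let $M$ be an irreducible Hermitian symmetric space of compact type, or a symplectic or odd-symplectic Grassmannian. If the VMRTs of $X$ and $M$ at general points are projectively equivalent, then $X\simeq M$.
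\end{theorem}

The first lemma is due to Hwang and Mok (see \cite{H1}, Section 2).

\begin{lemma}\label{l.bracket}
The distribution spanned by the $\hat\sC_x$ is bracket generating. If $\sC_x$ is irreducible of degree at most $2$, then $X$ is $\BP^n$ or $\Q^n$.
\end{lemma}

\begin{proof}
A general member is tangent to the foliation generated by this distribution, and avoids its singular locus. The normal bundle of the foliation is flat along this curve, so its determinant is trivial on $X$. As $X$ has no nonzero holomorphic forms of positive degree, the foliation is $T_X$.

The Frobenius bracket of the distribution vanishes on $\alpha\wedge\hat T_\alpha$ (\cite{H1}). For a linear space or a smooth quadric it therefore vanishes identically, so $\sC_x$ is non-degenerate and Theorem \ref{t.rec} applies. Singular irreducible quadrics are normal, so they are excluded by (F1) and (F2).
\end{proof}

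A {\em line} in $K_x$ is a curve of $L$-degree one. It is mapped by $\tau$ isomorphically onto a line.

\begin{lemma}\label{l.plane}
Let $y\in X^\circ$, and let $\Gamma\subset U_y$ be an irreducible curve, not a fibre of $\pi$, with $\mu_y^*c_1(X)\cdot\Gamma=p+2$. Let $u\in\Gamma$ be a point with $x=\mu_y(u)\in X^\circ$. Then $\Gamma$ and the fibre through $u$, both marked at $u$, define points of $K_x$ which are joined by a line.
\end{lemma}

\begin{proof}
By (F3), $\sigma\cdot\Gamma=0$ and $\pi^*L\cdot\Gamma=1$. So $\pi(\Gamma)$ is a line, and its preimage in $U_y$ is the surface $\mathbb F_1$. Contracting the negative section gives a map $\BP^2\to X$, and both curves become lines of $\BP^2$ through $u$. Since $K_x$ is proper, every line through $u$ gives a point of $K_x$. This pencil has $L$-degree one.
\end{proof}

\begin{lemma}\label{l.bir}
Let $y$ be general, and assume that the components of $\sC_y$ are not linear. Then $\mu_y$ maps each component of $U_y$ birationally onto its image.
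\end{lemma}

\begin{proof}
Let $K$ be a component of $K_y$. Contracting $\sigma$ in $\pi^{-1}(K)$ gives the projective cone $S$ over $(K,L)$, with vertex $o$. Then $\mu_y$ induces a finite map $\nu:S\to S'$ onto the normalization of the image.

Near $\sigma$, the map $\mu_y$ lifts to the blow-up of $X$ at $y$. The lift restricts to $\tau$ on $\sigma$, and it is an immersion at a general point of $\sigma$. As $\tau$ is birational, $\nu$ has local degree one at $o$, so it is a local isomorphism there. By (F4), a ramification divisor of $\nu$ would be a union of rulings, and would contain $o$. Hence $\nu$ is \'etale in codimension one.

Suppose that $\deg\nu>1$. Let $\Sigma$ be the normalization of a component of $S\times_{S'}S$ which dominates $S$ and is not the diagonal. By purity, both projections $\Sigma\to S$ are \'etale over $S\setminus\{o\}$, which is the total space of a line bundle on $K$. So the first projection exhibits $\Sigma$ as the cone over an \'etale cover of $K$. Its vertex is singular, because $L^p>1$. Thus the second projection also sends this vertex to $o$. But near $(o,o)$ the fibre product is the diagonal, a contradiction.
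\end{proof}

The linear case of the next lemma is due to Hwang \cite{H2}.

\begin{lemma}\label{l.trans}
Let $x$ be general. Assume that the components of $\sC_x$ are linear, or are quadrics of dimension $p\geq2$. Then $\hat T_\alpha\cap\hat T_\beta=0$ for general $\alpha,\beta$ in distinct components.
\end{lemma}

\begin{proof}
Put $\delta=\dim(\hat T_\alpha\cap\hat T_\beta)$. As the components are distinct, $\delta\leq p$. Suppose that $\delta\geq1$.

By (F1), the union of the $U_y\times_XU_z$, for $(y,z)\in X^\circ\times X^\circ$, is smooth of dimension $n+2p+2$ and proper over $X^\circ\times X^\circ$. For general $y\in\ell_\alpha$ and $z\in\ell_\beta$, the chain $\ell_\alpha\cup\ell_\beta$ is a general point of one of its components. Let $M$ be the connected component of the fibre $U_y\times_XU_z$ through this chain. By generic smoothness, $M$ is smooth, and the differential of the map to $X^\circ\times X^\circ$ has constant image along $M$. This gives an exact sequence on $M$
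\begin{equation}\label{e.chain}
0\to T_M\to T_{U_y}\oplus T_{U_z}\to T_X\to\sO^{\oplus r}\to0.
\end{equation}
By (F4), $\dim M=\delta$. The pairs $(y,z)$ thus move in dimension $n+2p+2-\delta>n+p+1$, so $y$ and $z$ do not lie on a common member. Hence $M$ avoids both sections $\sigma$.

Let $L_1,L_2$ be the pull-backs to $M$ of the bundles $L$ on $K_y$ and $K_z$. Their sum is ample, as $M\to K_y\times K_z$ is finite, and $L_1\equiv L_2$ by (F3). Write $c_1(K_y)=iL$, so that $i=p+1$ for linear spaces and $i=p$ for quadrics. We have $c_1(U_y)=2\sigma+(i+1)\pi^*L$, and \eqref{e.chain} gives
$$c_1(M)\equiv(2i-p)L_1.$$
By the Kobayashi--Ochiai theorem \cite{KO}, $2i-p\leq\delta+1$. This excludes the linear case. In the quadric case the same theorem shows that $M$ is $\BP^{p-1}$ or $\Q^p$, with $L_1=\sO(1)$. Take a line in $M$ through our chain, and apply Lemma \ref{l.plane} to its images in $U_y$ and $U_z$. We obtain a point of $K_x$ joined by lines to both $\alpha$ and $\beta$. This is absurd, since they lie in distinct connected components.
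\end{proof}

\section{Vector fields vanishing at a general point}

Fix a general point $x$, and write $V=T_xX$, $\sC=\sC_x$ and $K=K_x$. For $k\geq0$, let $\fg_k\subset\Sym^{k+1}V^*\otimes V$ consist of the terms of degree $k+1$ of the vector fields on $X$ vanishing to order at least $k+1$ at $x$. Then
$$\dim\aut(X)\leq n+\sum_{k\geq0}\dim\fg_k,\qquad\fg_0\subset\aut(\hat\sC).$$
As $x$ is general, such a vector field extends to a holomorphic family $\xi_y$, with $\xi_y$ vanishing to the same order at $y$. Differentiating in $y$ gives $[V,\fg_{k+1}]\subset\fg_k$. Hence $\tilde\fg=V\oplus\fg_0\oplus\fg_1\oplus\cdots$ is a finite-dimensional graded Lie algebra of polynomial vector fields. Let $\kappa$ be its Killing form.

We view $A\in\fg_1$ as a symmetric bilinear map, and put $A_v=A(v,\cdot)\in\fg_0$. On a standard curve, a section of $T_X$ with a double zero lies in $\sO(2)$. So for general $\alpha\in\hat\sC$ we have
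\begin{equation}\label{e.A}
A(\alpha,\alpha)\in\C\alpha,\qquad A(\alpha,V)\subset\hat T_\alpha.
\end{equation}
If $A(\alpha,\alpha)=0$, then the vector field vanishes along $\ell_\alpha$.

For smooth irreducible $\sC$, the following goes back to \cite{HM2}.

\begin{proposition}\label{p.prolong}
Assume that $\sC$ is non-degenerate.
\begin{itemize}
\item[(a)] If $A\in\fg_1$ and $A(\alpha,\alpha)=0$ for all $\alpha\in\hat\sC$, then $A=0$.
\item[(b)] The form $\kappa$ embeds $\fg_1$ in $V^*$, and $\fg_k=0$ for $k\geq2$.
\end{itemize}
\end{proposition}

\begin{proof}
The kernel $\mathfrak r$ of $\kappa$ is a solvable ideal, so the elements of $[\tilde\fg,\mathfrak r]$ are ad-nilpotent. In particular, if $A\in\mathfrak r\cap\fg_1$, then every $A_v$ is nilpotent, and $A(\alpha,\alpha)=0$ on $\hat\sC$ by \eqref{e.A}. Thus (a) implies $\mathfrak r\cap\fg_1=0$. Since $\fg_2\subset\mathfrak r$ for degree reasons, it also implies $[V,\fg_2]=0$. So (b) follows from (a).

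Suppose that $A\neq0$ is as in (a). Choose general points $\alpha,\beta$ of components of $\hat\sC$ with $\gamma=A(\alpha,\beta)\neq0$. The components are not linear: otherwise $\gamma$ would vanish, by polarization if $\alpha,\beta$ lie in the same component, and by \eqref{e.A} and Lemma \ref{l.trans} if they do not.

\smallskip
{\em Step 1: every $A_v$ is nilpotent.} For $\alpha'\in\hat\sC$, put $e={\rm ad}\,\alpha'$ and $f={\rm ad}\,A$. Then $[e,[e,f]]=0$. As $e$ is nilpotent, the Jacobson--Morozov theorem gives $f'\in\fgl(\tilde\fg)$ with $e=[e,[e,f']]$. Hence
$$\kappa(\alpha',A)={\rm tr}(ef)={\rm tr}(f'[e,[e,f]])=0.$$
Since $\hat\sC$ spans $V$, we get $A\in\mathfrak r$, which proves the claim. In particular, $\gamma$ is proportional to neither $\alpha$ nor $\beta$.

\smallskip
{\em Step 2: moving the double zero along $\ell_\alpha$.} As $x$ is general, there is a holomorphic family of vector fields $\xi_y$, for $y$ near $x$, such that $\xi_y$ vanishes doubly at $y$ and along all members through $y$, and $\xi_x$ has quadratic term $A$. Parametrize $\ell_\alpha$ by $y(s)$, with $y(0)=x$ and $y'(0)=\alpha$. Then $\xi_{y(s)}$ vanishes at $x$, with linear part
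$$N_s=-2sA_\alpha+O(s^2).$$

Fix a small general $s$, and put $y=y(s)$ and $\eta=\xi_y$. Let $u\in U_y$ be the point given by $x\in\ell_\alpha$. By (F4), $\mu_y$ embeds a neighbourhood of $u$ as a submanifold $R$ through $x$, and $\eta$ vanishes on $R$. Along a standard curve through $y$, the endomorphism $d\eta$ of $T_X$ vanishes at $y$. Its composite with $T_X\to T_X/P$ is therefore zero, because $T_X$ is nef on the curve and $T_X/P$ is trivial. So along $R$, the image of $d\eta$ is tangent to $R$. In coordinates $(a,b)$ centred at $x$ with $R=\{b=0\}$, this reads
\begin{equation}\label{e.eta}
\eta=O(|b|)\,\partial_a+O(|b|^2)\,\partial_b.
\end{equation}
In particular $N_s^2=0$. Hence the orbit of $\beta\in K$ under the flow of $\eta$ closes up to a line. Its point at infinity $k_s$ satisfies $\tau(k_s)=[N_s\beta]$.

\smallskip
{\em Step 3: $k_s$ is also joined to $\alpha$ by a line.} Parametrize $\ell_\beta$ by $z(\epsilon)$, with $z(0)=x$ and $z'(0)=\beta$. Substitute $b=\epsilon b'$. By \eqref{e.eta}, the field $\eta/\epsilon$ and the point $z(\epsilon)$ then extend holomorphically to $\epsilon=0$. So for small $t$ the limit
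$$z_\infty(t)=\lim_{\epsilon\to0}\exp(t\eta/\epsilon)\,z(\epsilon)$$
exists and lies in $R$. It is holomorphic in $t$, with $z_\infty(0)=x$ and $z_\infty'(0)=N_s\beta\neq0$.

The trajectories involved stay close to $x$. Since $\sigma$ is open and closed in $\mu_x^{-1}(x)$, their lifts to $U_x$ stay close to $\sigma$. For $t\neq0$, the images in $K$ of their end points tend to $k_s$. Thus $z_\infty$ parametrizes the marked branch of $\ell_{k_s}$, and this branch lies in $R$.

Lift the branch to $U_y$ through $u$, and let $\Gamma$ be the Zariski closure of the lift. The pair $(y,u)$ is general, so $\Gamma\to\ell_{k_s}$ is birational by Lemma \ref{l.bir}. The curve $\Gamma$ is not a fibre, as $N_s\beta\notin\C\alpha$. Lemma \ref{l.plane} now proves the claim.

\smallskip
{\em Step 4: conclusion.} Let $s\to0$ along a suitable sequence. We get a point $k\in K$ with $\tau(k)=[\gamma]$, which is joined by lines to both $\alpha$ and $\beta$. Let $\hat K$ be the $\C^*$-bundle of $L^{-1}$, and $\hat\tau:\hat K\to\hat\sC$ the natural map. At the point over $k$ which maps to $\gamma$, the image of $d\hat\tau$ contains $\alpha$ and $\beta$. As $\hat K$ is smooth, we may differentiate the identity $A(\hat\tau,\hat\tau)=0$ in these two directions. This gives $A(\alpha,\beta)+A(\gamma,w)=0$ for some $w\in V$. Thus $A_w\gamma=-\gamma$, contradicting Step 1.
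\end{proof}

We turn to the linear terms. Here $\sC$ may be degenerate. Let $W\subset V$ be the span of $\hat\sC$, and let $\fh$ be the image of $\fg_0$ in $\fgl(W)$. The use of the branch divisor below follows \cite{H2}.

\begin{proposition}\label{p.red}
If $\sC$ is reducible, then $\dim\fh<n^2/4+2$. If moreover $\sC$ is non-degenerate, then $\fg_1=0$.
\end{proposition}

\begin{proof}
The components of the $K_y$ form a connected \'etale cover of $X^\circ$ of degree at least $2$. As $X$ is simply connected, this cover is branched along a divisor $D\subset X$, which is ample and $\Aut^0(X)$-invariant. A general member $\ell$ is free, so it meets $D$ transversally at general points. The restriction of the cover to $\ell$ has nontrivial monodromy at these points. In particular, there are at least two of them on the normalization $\BP^1$.

Let $\alpha$ be general, and consider a vector field vanishing at $x$ whose linear part preserves $\C\alpha$. Its flow acts on the normalization of $\ell_\alpha$ with three fixed points, so the field vanishes along $\ell_\alpha$. By Proposition \ref{p.prolong}(a), this proves the second assertion. It also shows that
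\begin{equation}\label{e.noscale}
\alpha\notin\fh\alpha,\qquad\text{hence}\qquad\dim\fh\alpha\leq p.
\end{equation}

Let $C_1,C_2,\dots$ be the components of $\sC$, and let $W_j$ be the span of $\hat C_j$, of dimension $w$. Put $V_j=W_1+\dots+W_j$ and $e_j=\dim V_j/V_{j-1}$. Let $\fh_j\subset\aut(\hat C_j)\subset\fgl(W_j)$ consist of the restrictions of the elements of $\fh$ vanishing on $V_{j-1}$. Then $\dim\fh=\sum\dim\fh_j$ and $\sum e_j\leq n$, and $\fh_j$ vanishes on a subspace of codimension $e_j$ in $W_j$.

\smallskip
{\em Components of degree at least $3$.} Suppose first that $W=W_1$. By \eqref{e.noscale}, $\fh$ does not contain the identity. If $C_1=\BP^1\times\BP^{p-1}$, then $p\geq3$ and $\fh$ does not contain $\fsl_p$, for the same reason. So Theorem \ref{t.emb} gives $\dim\fh\leq n^2/4+1$.

Suppose that $W\neq W_1$. By Proposition \ref{p.key}, an element of $\fh_1$ is determined by its values at $w-p+1$ general points of $\hat C_1$. If $j\geq2$ and $e_j\geq1$, an element of $\fh_j$ killing $e_j-1$ general points of $\hat C_j$ has rank at most one. It is then zero, since $C_j$ is not a cone. By \eqref{e.noscale},
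$$\dim\fh\leq p\big((w-p+1)+(n-w-1)\big)=p(n-p)\leq n^2/4.$$

{\em Quadrics.} Here $w=p+2\geq3$ and $\fh_j\subset\C\oplus\mathfrak{so}(W_j)$. So for $e_j\geq1$ we have
$$\dim\fh_j\leq\binom{e_j}2+1\leq e_j\Big(\frac{w-1}2+\frac1w\Big).$$
If $p=1$, this gives $\dim\fh\leq4n/3<n^2/4+2$. If $p\geq2$, then $w\leq n/2+1$ by Lemma \ref{l.trans}, and $\dim\fh\leq n^2/4+2n/(n+2)<n^2/4+2$.

\smallskip
{\em Linear spaces.} We show that $\dim\fh\leq w(n-w)$. Fix a general member $\ell$, and write $T_X|_\ell/P=\bar V\otimes\sO$. For general $y\in\ell$, number the spaces $W_j(y)\subset T_yX$ so that $W_1(y)=P_y$. By Lemma \ref{l.trans} they meet pairwise in $0$. So for $j\geq2$, the space $W_j(y)$ maps isomorphically onto a subspace $\bar W_j(y)\subset\bar V$. Let $E\subset\bar V$ be the span of all these subspaces, as $j$ and $y$ vary.

Let $\mathfrak n$ be the space of vector fields $\xi$ which vanish along $\ell$ and satisfy $d\xi|_P=0$. A field vanishing at $y$ whose linear part kills $W_1(y)$ vanishes along all members of the corresponding component of $K_y$, as we saw above. By (F4) it belongs to $\mathfrak n$. Each $\xi\in\mathfrak n$ induces a constant endomorphism of $\bar V$ which preserves every $\bar W_j(y)$. Let $\bar\xi$ be its restriction to $E$, and $\bar{\mathfrak n}$ the space of all $\bar\xi$. If $\bar\xi=0$, then $d\xi(W_j(y))\subset W_j(y)\cap W_1(y)=0$. Computing $\fh$ at a general $y\in\ell$, we get
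$$\dim\fh\leq\dim\fh_1+\dim\bar{\mathfrak n}.$$

The monodromy along $\ell$ is nontrivial and fixes $W_1$. So we may assume that $\bar W_2(y)$ and $\bar W_3(y)$ belong to one irreducible family of subspaces of $E$. Choose a complement $E'\subset E$ of one member of this family, spanned by vectors each of which lies in some $\bar W_j(y')$. For general $y$, it is a complement of both $\bar W_2=\bar W_2(y)$ and $\bar W_3=\bar W_3(y)$. Fix such a $y$, and put $I=\bar W_2\cap\bar W_3$ and $b=\dim I$.

The condition $\bar\xi|_{E'}=0$ has codimension at most $w\dim E'\leq w(n-2w)$ in $\bar{\mathfrak n}$. It implies $\bar\xi(E)=\bar\xi(\bar W_2)=\bar\xi(\bar W_3)\subset I$. Moreover every $\bar\xi$ kills $I$: if $w_2\in W_2$, $w_3\in W_3$ and $w_2-w_3\in W_1$, then $d\xi(w_2)=d\xi(w_3)\in W_2\cap W_3=0$. Hence
$$\dim\bar{\mathfrak n}\leq w(n-2w)+b(w-b).$$
On the other hand, $\fh_1$ preserves the $b$-dimensional space $W_1\cap(W_2+W_3)$, so $\dim\fh_1\leq w^2-b(w-b)$. The sum of the two bounds is $w(n-w)\leq n^2/4$.
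\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
By Lemma \ref{l.bracket}, Theorem \ref{t.emb} applied in $\BP W$, and Proposition \ref{p.red}, we have $\dim\fh\leq n^2/4+3$. Equality forces $W=V$ and $\sC=\BP^1\times\BP^{n/2-1}$, hence $X\simeq\Gr(2,\frac n2+2)$ by Theorem \ref{t.rec}. It is therefore enough to show that
$$\dim G\leq2n+\dim\fh.$$
For non-degenerate $\sC$, this follows from Proposition \ref{p.prolong}.

Let $G$ be reductive. We may assume that it is connected. Let $\fg$ be its Lie algebra, $G_x$ the stabilizer of $x$, and $H$ the identity component of the kernel of $G_x\to{\rm GL}(W)$. By Lemma \ref{l.bracket}, a torus in $H$ acts trivially on $V$, hence on $X$. So $H$ is a unipotent normal subgroup of $G_x$. The trace form of a faithful representation of $G$ is non-degenerate on $\fg$, and it vanishes on ${\rm Lie}(H)\times{\rm Lie}(G_x)$. Hence $\dim H\leq\dim G/G_x\leq n$, and the inequality follows.
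\end{proof}

\section{Proof of the main theorem}

We recall the classification of Fu and Hwang (\cite{FH1}, \cite{FH2}), in the form given in Theorem 3.7 of \cite{FOX}. Here $\aut(\hat C)^{(1)}$ is the space of symmetric bilinear maps $A:V\times V\to V$ with $A_v\in\aut(\hat C)$ for all $v$. Note that $\fg_1\subset\aut(\hat\sC)^{(1)}$.

\begin{theorem}\label{t.FH}
Let $C\subsetneq\BP V$ be smooth, irreducible and non-degenerate, with $\aut(\hat C)^{(1)}\neq0$. Then $C$ is the VMRT of an irreducible Hermitian symmetric space or of a (possibly odd) symplectic Grassmannian, or a biregular projection of one of these, or a linear section of $\Gr(2,5)\subset\BP^9$ of codimension at most $2$, or a linear section of $\BS_5\subset\BP^{15}$ of codimension at most $3$.
\end{theorem}

For the next two lemmas, assume that $\sC$ is irreducible, non-degenerate and of degree at least $3$, and that $\fg_1\neq0$. We adapt the study of smooth VMRTs in \cite{HM2,FH1,FH2} to the normalization $K$.

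By Proposition \ref{p.prolong}, for general $\alpha\in\hat\sC$ there is $A\in\fg_1$ with $A(\alpha,\alpha)=2\alpha$. Differentiating the first relation of \eqref{e.A} shows that $A_\alpha$ acts as $1$ on $\hat T_\alpha/\C\alpha$. By the second, it acts as $0$ on $V/\hat T_\alpha$. Take a vector field vanishing at $x$ with linear part $A_\alpha$. Its semisimple part generates a $\C^*$-action on $X$ fixing $x$, with weight spaces
$$V=\C\alpha\oplus T\oplus N$$
of weights $2,1,0$. Here $\C\alpha\oplus T=\hat T_\alpha$, and we put $q=\dim N=n-1-p$.

By homogeneity, $\sC$ is the closure of the graph $\{\alpha+t+\varphi(t)\}$ of a quadratic map $\varphi:T\to N$. We also write $\varphi$ for the associated bilinear map, and we regard $T$ as an open subset of $K$. The fixed locus in $K$ consists of $\alpha$, of $B=\tau^{-1}(\BP T)$ and of $Z=\tau^{-1}(\BP N)$. The closure of every nontrivial orbit is embedded by $\tau$, as a conic from $\alpha$ to $Z$, a line from $\alpha$ to $B$, or a line from $B$ to $Z$.

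We apply the decomposition of Bia{\l}ynicki-Birula \cite{BB}. The point $\alpha$ is the source and $Z$ is the sink, so $Z$ is connected. All normal weights are $\pm1$. Each point of $B$ is the end of exactly one orbit from $\alpha$, and $\tau$ identifies the smooth variety $B$ with the zero set of $\varphi$ in $\BP T$. The orbits ending at a given point of $Z$ form a $\BP^{\delta-1}$, where $\delta={\rm codim}_KZ$. Finally, $b_2(K)$ is the number of components of $B$, increased by one if $\delta=1$.

The following is analogous to the description of conic-connected manifolds in \cite{IR}.

\begin{lemma}\label{l.three}
One of the following holds.
\begin{itemize}
\item[(I)] $\delta=1$, $B$ is linear or empty, and $K$ is the blow-up of $\BP^p=\BP(\C\alpha\oplus T)$ along $B$, with $L$ given by the quadrics through $B$.
\item[(II)] $\delta=2$ and $(K,L)=(\BP^{a-1}\times\BP^{b-1},\sO(1,1))$, with $2\leq a\leq b$.
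\item[(III)] $\delta\geq2$, $B$ is non-empty and connected, and $b_2(K)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\delta=1$. As $\tau$ is finite, the rational map $[\varphi]$ is non-constant on every line of $\BP T$ not contained in $B$. Applied to the secant lines of $B$, this shows that $B$ is linear. Applied to the other lines meeting $B$, it gives $\varphi(t,t')\neq0$ for $[t]\in B$ and $[t']\notin B$. So the system of quadrics $V^*$ has no base points on the blow-up of $\BP^p$ along $B$. It defines a finite birational morphism onto $\sC$, which proves (I).

Suppose that $\delta\geq2$ and that $B$ has two distinct components $B_1,B_2$. For $[t_i]\in B_i$ we have $\varphi(t_1,t_2)\neq0$. So the closure of $\C t_1+\C t_2$ in $K$ is a smooth quadric surface. On it, the conic orbits have the class of the sum of the lines from $\alpha$ to $[t_1]$ and $[t_2]$. The weights at the fixed points show that these three curves have anticanonical degrees $p+\delta$, $\dim B_1+2$ and $\dim B_2+2$ in $K$. Thus
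$$\dim B_1+\dim B_2=p+\delta-4.$$
As $B_1$ and $B_2$ are disjoint in $\BP^{p-1}$, we get $\delta=2$, and their join is $\BP T$. Each joining line parametrizes all the orbits ending at one point of $Z$. Hence a general point of $\BP T$ lies on only one joining line, and $\deg B_1\cdot\deg B_2=1$. So $T=T_1\oplus T_2$ with $B_i=\BP T_i$, and $\varphi(t_1+t_2)=2\varphi(t_1,t_2)$ is nonzero when $t_1,t_2\neq0$. Therefore $V^*$ is a base point free subsystem of $\sO(1,1)$ on $\BP(\C\oplus T_1)\times\BP(\C\oplus T_2)$, mapping it birationally onto $\sC$. This is (II).

The remaining case is (III).
\end{proof}

We say that $\sC$ is {\em complete} if $V^*=H^0(K,L)$.

\begin{lemma}\label{l.sink}
Either $q\geq\dim Z+2$, or $\sC$ is smooth and complete.
\end{lemma}

\begin{proof}
As $Z\to\BP N$ is finite, we may assume that $\dim Z=q-1$. Let $F$ be the component through $x$ of the fixed locus of $\C^*$ in $X$. It is smooth, with $T_xF=N$. For $y\in F$ near $x$, the members of $K_y$ contained in $F$ form the sink $Z_y$ of $K_y$, which is a smooth deformation of $Z$. These curves define a minimal rational component of $F$. By (F2) for $F$, the map $Z_y\to\BP T_yF$ is birational for general $y$. Hence $L^{q-1}\cdot Z=1$, and $Z\to\BP N$ is an isomorphism.

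Sections of $L$ restrict to polynomials of degree at most $2$ on $T$, and the homogeneous quadratic ones inject into $H^0(Z,L)=N^*$. So $\sC$ is complete.

At each fixed point, $d\tau$ is injective on every weight space. The ramification locus of $\tau$ is closed and invariant, so it is empty. Then the complement of the diagonal in $K\times_\sC K$ is closed and invariant. It has no fixed point, so it is empty as well. Thus $\tau$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The listed varieties satisfy the inequality. Conversely, assume that it holds. By Proposition \ref{p.prolong},
\begin{equation}\label{e.big}
\dim\fg_0+\dim\fg_1\geq n^2/4+2.
\end{equation}
By Proposition \ref{p.red}, $\sC$ is irreducible. By Lemma \ref{l.bracket}, we may assume that its degree is at least $3$.

Suppose that $\fg_1=0$. If $\sC=\BP^1\times\BP^{p-1}$, we conclude by Theorem \ref{t.rec}. Otherwise Theorem \ref{t.emb} shows that $\fg_0=\aut(\hat\sC)$ and that $\tau$ is not injective. Then ${\rm Id}\in\fg_0$, so some $\C^*\subset\Aut(X)$ acts by homotheties in suitable coordinates at $x$. The members through $x$ are invariant, so their marked branches are straight lines in these coordinates. Hence $\tau$ is injective, a contradiction.

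We may now assume that $\fg_1\neq0$. Put $\fa=\aut(\hat\sC)/\C\,{\rm Id}\subset\aut(K)$. Since $\dim\fg_1\leq n$, inequality \eqref{e.big} gives
\begin{equation}\label{e.a}
\dim\fa\geq(n-2)^2/4.
\end{equation}
We go through the cases of Lemma \ref{l.three}.

\smallskip
{\em Case (I), $\sC$ complete.} Put $m=\dim B+1\geq0$ and $k=p+1-m\geq2$. Then $\sC$ is the VMRT of the Grassmannian of isotropic $k$-planes for a skew form of maximal rank on $\C^{2k+m}$. By Theorem \ref{t.rec}, $X$ is this Grassmannian. So
$$n=km+\binom{k+1}2,\qquad\dim\aut(X)=\binom{2k+m+1}2,$$
and our hypothesis reads $k^2+\binom{m+1}2\geq(n-2)^2/4+1$. For $k=2$ it gives $m\leq1$, and for $k=3$ it gives $m=0$. For $k\geq4$ it fails, because $n-2\geq2k+4m$. Thus $X$ is $\Q^3$, a general hyperplane section of $\Gr(2,5)$, or $\Lag(6)$.

\smallskip
{\em Case (I), $\sC$ not complete.} Then $p+1\leq q<\binom{p+1}2$, the first inequality coming from Lemma \ref{l.sink}. In particular $p\geq3$. The algebra $\fa\subset\fsl_{p+1}$ preserves the proper subspace $V^*$ of the space of quadrics, so $\dim\fa\leq p^2+p$. By \eqref{e.a}, $q=p+1$ and $n=2p+2$.

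We claim that no nonzero element of $\fa$ vanishes doubly at $\alpha$. Such an element has the form $f\,\partial/\partial x_0$, where $f\in T^*$ and $x_0$ is the coordinate dual to $\alpha$. Applying it to $x_0T^*\subset V^*$ gives $fT^*\subset N^*$, a subspace of codimension one. Since $q>p$, the locus $B$ is not a hyperplane of $\BP T$. So the hyperplane $\{f=0\}\subset\BP T$ has a strict transform in $K$, of dimension $p-2>0$. On it, the ample bundle $L$ would be generated by a single section, which is absurd.

Hence the stabilizer of $\alpha$ in $\fa$ embeds in $\fgl(T)$. Its image is a proper subalgebra, as it preserves the second fundamental form $N^*\subsetneq\Sym^2T^*$. So $\dim\fa\leq p^2+p-1$ and $\dim\fg_0\leq p^2+p$.

Let $A'\in\fg_1$ satisfy the linear condition $A'(\alpha,\alpha)=0$. Differentiating \eqref{e.A} gives $A'_\alpha(\hat T_\alpha)\subset\C\alpha$, so $A'_\alpha=0$ by the claim. By invariance of $\kappa$, the form $\kappa(A',\cdot)$ then vanishes on $\fg_0\alpha$, which contains $A(V,\alpha)=\hat T_\alpha$. Proposition \ref{p.prolong}(b) now gives $\dim\fg_1\leq q+1=p+2$. Thus
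$$\dim\fg_0+\dim\fg_1\leq p^2+2p+2=n^2/4+1,$$
contradicting \eqref{e.big}.

\smallskip
{\em Case (II), $\sC$ complete.} By Theorem \ref{t.rec}, $X\simeq\Gr(a,a+b)$. Our hypothesis reads $a^2+ab+b^2-3\geq a^2b^2/4$. It holds only if $a=2$ or $a=b=3$.

\smallskip
{\em Case (II), $\sC$ not complete.} By Lemma \ref{l.sink}, $a+b-2\leq q<(a-1)(b-1)$. Hence $a\geq3$, $b\geq4$ and $n\geq2(a+b)-3$. The kernel of $\C^a\otimes\C^b\to V$ is nonzero and contains no tensor of rank one, so it is not $\fsl_b$-invariant. Therefore $\fa$ has codimension at least $b-1\geq3$ in $\fsl_a\oplus\fsl_b$, and $\dim\fa\leq a^2+b^2-5$. But
$$\frac{(n-2)^2}4\geq a^2+b^2+\frac{(2a-5)(2b-5)}2-\frac{25}4\geq a^2+b^2-\frac{19}4,$$
contradicting \eqref{e.a}.

\smallskip
{\em Case (III).} The manifold $K$ is rational of Picard number one, hence Fano. Its lines give a minimal rational component whose VMRT at the general point $\alpha$ is $B$. Since $\C^*$ acts on $T_\alpha K$ by homotheties, the distribution spanned by this VMRT has zero Frobenius bracket. By Lemma \ref{l.bracket}, $B$ is non-degenerate. As $K$ contains lines and $L^p\geq3$, it is neither a projective space nor a quadric. So Theorem \ref{t.sharp}, applied to $K$, gives $\dim\fa<(p+4)^2/4$. By \eqref{e.a}, $q\leq4$.

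We claim that $\dim Z=q-1$. Suppose not, so that $\dim Z\leq2$. The orbits ending in $Z$ form a $\BP^{\delta-1}$-bundle over $Z$. Those starting at $\alpha$ form an open subset isomorphic to $\BP T\setminus B$, and those starting in $B$ form an irreducible complement. So this bundle has Picard number at most $2$. Thus $Z$ is unirational of Picard number at most one, and it is a point, $\BP^1$ or $\BP^2$. Since $\tau(Z)$ spans $\BP N$, we must have $\dim Z>0$ and $L|_Z=\sO(e)$ with $e\geq2$. As $\varphi$ is quadratic, it follows that $e=2$ and that $\BP T\dashrightarrow Z$ is a linear projection. Its centre is $B$, which contradicts the non-degeneracy of $B$.

By Lemma \ref{l.sink}, $\sC$ is smooth and linearly normal. It has Picard number one, degree at least $3$ and codimension at most $4$, and it contains lines. By Theorem \ref{t.FH}, it is a linear section of $\Gr(2,5)$ of codimension $c\leq2$. For $c=1$ and $c=2$, the sum $\dim\aut(\hat\sC)+\dim\aut(\hat\sC)^{(1)}$ equals $16+5$ and $9+1$ respectively (see \cite{FOX}, proof of Proposition 3.8), while $n=9$ and $n=8$. Both violate \eqref{e.big}. Hence $\sC=\Gr(2,5)$, and $X\simeq\BS_5$ by Theorem \ref{t.rec}.
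\end{proof}

\end{document}
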